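\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{On the integrability of the axisymmetric Helfrich equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For surfaces of revolution, the shape equation of lipid membranes has a well-known first integral, the axial force. A second one is known only for the Willmore equation. We show that this is the only integrable case: if the spontaneous curvature, the tension or the pressure is non-zero, then no level set of the force carries a non-constant meromorphic first integral. For the same parameters and all sufficiently large forces, we construct a horseshoe of real solutions. This yields chaotic complete membranes of revolution and also excludes real-analytic first integrals.
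\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a closed surface in $\R^3$ with inner normal $\nu$, mean curvature $H=\frac12(k_1+k_2)$ and Gauss curvature $K$. In Helfrich's model of lipid membranes \cite{Hel}, it has the energy
\[
\mathcal H(f)=\int (H-c_0)^2\dd A+\lambda\,\mathrm{Area}(f)+p\,\mathrm{Vol}(f).
\]
The real parameters $c_0,\lambda,p$ are the spontaneous curvature, the tension and the pressure. The Euler--Lagrange equation is the \emph{shape equation} of Ou-Yang and Helfrich \cite{OH},
\begin{equation}\label{shape}
\Delta H+2H(H^2-K)=a_1K+a_2H+a_3,\qquad a=(a_1,a_2,a_3)=(-2c_0,\,2(c_0^2+\lambda),\,p).
\end{equation}
It makes sense for every oriented immersed surface. We have $a=0$ exactly if $c_0=\lambda=p=0$, and then \eqref{shape} is the Willmore equation.

Much of what is known about \eqref{shape} concerns surfaces of revolution, see \cite{SBL,TO}. Let $(z,r)$ be a profile curve, where $r>0$ is the distance to the axis. We parametrize it by the arc-length $s$ of the hyperbolic metric $(\dd z^2+\dd r^2)/r^2$, write $(z',r')=r(\cos\psi,\sin\psi)$, and denote its hyperbolic curvature by $\kappa$. By Appendix~\ref{app:geom}, \eqref{shape} becomes
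\begin{equation}\label{sys}
r'=r\sin\psi,\qquad \psi'=-\kappa-\cos\psi,\qquad \kappa'=\eta,\qquad \eta'=\kappa-\tfrac12\kappa^3+S,
\end{equation}
where
\[
S=\sum_{j=1}^3a_jr^jS_j,\qquad S_1=2\cos\psi\,(\kappa+\cos\psi),\quad S_2=\kappa+2\cos\psi,\quad S_3=2.
\]
The height $z$ is recovered by a quadrature. Zheng and Liu \cite{ZL} found the first integral
\begin{equation}\label{force}
\F=\frac Pr-G,\qquad P=\kappa+\eta\sin\psi+\tfrac12\kappa^2\cos\psi,\qquad G=a_1\cos^2\psi+a_2r\cos\psi+a_3r^2,
\end{equation}
which measures the force transmitted along the axis \cite{CG}. On a level set $\F=F$, the system is equivalent to a second-order equation for $\psi$ as a function of $r$.

It is a long-standing question whether the order can be lowered once more. For $a=0$ it can. The profile is then a free hyperbolic elastica \cite{LS,BG}, and
\[
C=\eta^2+\tfrac14\kappa^4-\kappa^2
\]
is a second integral. For cylinders over plane curves, \eqref{shape} can even be integrated for all parameters \cite{VDM}. Zhang, McDargh and Tu \cite{ZMT} took up the question for surfaces of revolution. They searched for Noether symmetries within a restricted class of Lie groups and obtained an integral only in the Willmore case. Recently, Tu \cite{Tu} worked out the first-order equation for $a=0$ and every force, and observed that the particular function $C$ is not conserved when $c_0\ne0$. These results do not rule out other integrals. To our knowledge, neither non-integrability nor the existence of chaotic solutions has been proved before.

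The aim of this article is to answer the question for all parameters and all forces. Let $V_F$ be the set of points $(r,\psi,\kappa,\eta)\in(0,\infty)\times\R/2\pi\Z\times\R^2$ with $\F=F$ and $\dd\F\neq0$. Define $V_F^\C\subseteq\C^4$ in the same way, using the complex variables $(\log r,\psi,\kappa,\eta)$.

\begin{theorem}\label{thm1}
Let $c_0,\lambda,p,F\in\R$. The system \eqref{sys} has a non-constant meromorphic first integral on $V_F^\C$ if and only if $c_0=\lambda=p=0$.
\end{theorem}

No growth condition is imposed, and an integral need not be periodic in $\psi$ or single-valued in $r$. In particular, the theorem covers all expressions which are rational in $r$, $\log r$, $\psi$, $\sin\psi$, $\cos\psi$ and $\dd\psi/\dd r$. It extends to algebraic functions of such expressions, because the coefficients of the minimal polynomial of a first integral are first integrals. The case $F=0$, which contains all smooth vesicles of spherical type, is included.

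For large forces, the failure of integrability is visible in the real solutions.

\begin{theorem}\label{thm2}
For every $N\ge2$ there is a constant $b_N$ with the following property. Suppose that
\[
(c_0,\lambda,p)\ne0\qquad\text{and}\qquad |F|\ge b_N\bigl(|c_0|+|\lambda|^{1/2}+|p|^{1/3}\bigr).
\]
Then a first return map of \eqref{sys} in $V_F$ has a compact invariant set $\Lambda$ on which it is semi-conjugate to the full two-sided shift on $N$ symbols. Moreover, every real-analytic first integral on $V_F$ is constant.
\end{theorem}

The return map thus has topological entropy at least $\log N$. The uncountably many orbits through $\Lambda$ give complete immersed solutions of \eqref{shape} with bounded curvature, at bounded distance from the axis. Their profiles follow an inverted catenoid again and again. The numbers of oscillations of $\kappa$ between consecutive passages can be prescribed independently, each from a list of $N$ values.

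We do not claim that these surfaces are embedded, nor that horseshoes exist for small forces. Conserved quantities which involve $z$, such as the reduced membrane equation of \cite{PP}, do not by themselves lower the order of \eqref{sys} and are not considered.

Both proofs rest on the fact that $S$ vanishes at the axis, so that the profile behaves there like a hyperbolic elastica whatever the parameters are. For Theorem~\ref{thm1}, we continue such solutions along two paths in complex time. That branching of solutions obstructs integrability is Ziglin's principle \cite{Zig}. We combine it with a conjugation argument of the kind used for pseudo-groups of holomorphic germs \cite{Nak}. For Theorem~\ref{thm2}, a Melnikov integral \cite{Mel} describes the change of $C$ along an inverted catenoid, and the long stay near the axis amplifies this change. The mechanism resembles the anti-integrable limit \cite{AA} and the Sitnikov problem \cite{Mos}. The horseshoe is obtained by stretching along paths as in \cite{KY,PZ}.

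Section~\ref{sec:prelim} collects some identities. Theorem~\ref{thm1} is proved in Section~\ref{sec:mero} and Theorem~\ref{thm2} in Section~\ref{sec:chaos}. Two computations are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

Put $m=\frac12\kappa^2+i\eta$ and $\bar m=\frac12\kappa^2-i\eta$, also when $\kappa$ and $\eta$ are complex, and let $Q=\eta\cos\psi-\frac12\kappa^2\sin\psi$. Then
\begin{equation}\label{PQ}
P+iQ=\kappa+me^{-i\psi},\qquad P-iQ=\kappa+\bar me^{i\psi},
\end{equation}
and
\begin{equation}\label{alg}
m\bar m=\kappa^2+C,\qquad (m-1)(\bar m-1)=1+C,\qquad P^2+Q^2=2\kappa P+C.
\end{equation}

\begin{lemma}\label{lem:id}
Along real or complex solutions of \eqref{sys},
\[
C'=2\eta S,\quad m'=i\kappa(1-m)+iS,\quad P'=(P+S)\sin\psi,\quad Q'=(P+S)\cos\psi,\quad rG'=S\sin\psi.
\]
In particular, $\F$ is constant.
\end{lemma}
\begin{proof}
The formulae for $C$, $m$ and $G$ follow by differentiation. Since $\kappa+m\cos\psi=P+i\eta e^{i\psi}$, we get
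\[
(P+iQ)'=\eta+i(\kappa+m\cos\psi+S)e^{-i\psi}=i(P+S)e^{-i\psi}.
\]
This proves the remaining formulae for real data, and then for complex data by analyticity. Finally, $(P/r)'=S\sin\psi/r=G'$.
\end{proof}

\begin{remark}\label{rem:sym}
The dilation $r\mapsto Lr$ replaces $(a_1,a_2,a_3,F)$ by $(a_1/L,a_2/L^2,a_3/L^3,F/L)$. The change of orientation $(s,\psi,\kappa,\eta)\mapsto(-s,\psi+\pi,-\kappa,\eta)$ replaces it by $(-a_1,a_2,-a_3,-F)$.
\end{remark}

\begin{remark}\label{rem:conn}
The manifolds $V_F$ and $V_F^\C$ are connected. Indeed, the subset where $\sin\psi=0$ has dimension at most two, and off this subset the equation $\F=F$ determines $\eta$. In the complex case, this exhibits a dense connected graph. In the real case there are two graphs, according to the sign of $\sin\psi$. They are joined at points with $\psi=0$ and $r,|\kappa|$ small, where $\F=F$ can be solved for $\kappa$.
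\end{remark}

\section{Non-existence of meromorphic first integrals}\label{sec:mero}

If $a=0$, then $C$ is a non-constant first integral on $V_F^\C$. In the rest of this section $a\ne0$, and $j$ is the smallest index with $a_j\neq0$.

\subsection{Extension of the system to the axis}

The right-hand side of \eqref{sys} is entire in $(r,\psi,\kappa,\eta)$, so we may allow $r=0$. By Lemma~\ref{lem:id}, the hypersurface
\[
W=\{P-r(F+G)=0\}\subseteq\C^4
\]
is invariant, and so is $W_0=W\cap\{r=0\}=\{r=0,\,P=0\}$. The differential of $P$ does not vanish on $\{P=0\}$: if $\partial_\eta P=\sin\psi$ and $\partial_\kappa P=1+\kappa\cos\psi$ both vanish, then $P=\kappa/2\ne0$. Hence $W$ is smooth along $W_0$, and nearby points of $W$ with $r\ne0$ lift to $V_F^\C$.

Along a solution in $W_0$, both $Q$ and $C=Q^2$ are constant. With $v=e^{-i\psi}$, \eqref{PQ} gives
\begin{equation}\label{ell}
\eta^2=Q^2+\kappa^2-\tfrac14\kappa^4,\qquad mv=iQ-\kappa,\qquad \bar m/v=-iQ-\kappa.
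\end{equation}

Fix $C_0>0$, to be specified below. Near $(r,\psi,\kappa,\eta)=(0,0,0,\sqrt{C_0})$, the set $W\cap\{\kappa=0\}$ is given by $\eta\sin\psi=r(F+G)$. It is therefore a surface with coordinates $(r,C)$, and it is transversal to the flow. For $n\in\Z$, let $\Sigma_n\subseteq V_F^\C$ be the lift of its part $\{r\ne0\}$ on which $\psi$ is close to $2\pi n$. Each $\Sigma_n$ has coordinates $(\ell,C)$ with $\ell=\log r$.

Suppose that the solution starting at $(r,C)=(0,C_0)$ can be continued along a path in complex time and returns to its initial point, up to a multiple of $2\pi$ in $\psi$. Nearby solutions can be continued along the same path. After a small adjustment of the final time, they define holomorphic maps between the sections $\Sigma_n$, given by formulae which do not depend on $n$. A meromorphic first integral is independent of time in every flow box. It therefore restricts to the sections and is invariant under these maps.

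Along the solution starting at $(r_0,C)$, we have $r(s)=r_0\varrho(s)+O(r_0^2)$. Here $\varrho'=\varrho\sin\psi$ and $\varrho(0)=1$, with $\psi$ taken from the solution starting at $(0,C)$. Since $C'=2\eta S$, the increments of the coordinates along the path are
\begin{equation}\label{incr}
\int\sin\psi\dd s+O(r_0)\quad\text{for }\ell,\qquad 2a_jr_0^j\int\varrho^jS_j\dd\kappa+O(r_0^{j+1})\quad\text{for }C.
\end{equation}
The integrals are taken along the solution in $W_0$. In this section, $O(r^l)$ stands for $r^l$ times a holomorphic function of $(r,C)$ near $(0,C_0)$.

\subsection{Two monodromy maps}

\begin{lemma}\label{lem:A}
For a suitable $C_0>0$, one real period of $\kappa$ defines maps $A\colon\Sigma_n\to\Sigma_n$ with
\[
A(\ell,C)=\bigl(\ell-\omega(C)+O(r),\ C+O(r^j)\bigr),\qquad\omega(C_0)>0,\quad\omega'(C_0)\ne0.
\]
\end{lemma}
\begin{proof}
Let $Q=\sqrt C>0$. By \eqref{ell}, $\kappa$ is periodic with some period $L$, and $L=O(\log(1/Q))$ as $Q\searrow0$. The function $iQ-\kappa$ stays in the upper half-plane, and $m\neq0$ stays in the closed right half-plane. So $v$ has winding number zero, and $\psi$ returns to $0$ after one period. Again by \eqref{ell},
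\[
\sin\psi=-\frac{\kappa\eta+\frac12Q\kappa^2}{\kappa^2+Q^2},\qquad\text{so that}\qquad\omega(C)=-\int_0^L\sin\psi\dd s=\frac Q2\int_0^L\frac{\kappa^2}{\kappa^2+Q^2}\dd s.
\]
Thus $0<\omega\le QL/2$, which tends to $0$ with $Q$. Hence $\omega$ is not constant, and we choose $C_0$ with $\omega'(C_0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:B}
There is a closed path in complex time which defines maps $B\colon\Sigma_n\to\Sigma_{n-1}$ with
\[
B(\ell,C)=\bigl(\ell-2\pi i+O(r),\ C+h(C)r^j+O(r^{j+1})\bigr),\qquad h(C_0)\ne0.
\]
\end{lemma}
\begin{proof}
Put $q=iQ$. The quartic in \eqref{ell} has simple roots. So $\kappa$ is an elliptic function, and $(\kappa,\eta)$ attains every point of the curve in \eqref{ell}. Choose $s_*$ with $(\kappa,\eta)(s_*)=(q,\frac i2Q^2)$. There $m=-Q^2\ne0$ and $\eta\neq0$, so $v=(q-\kappa)/m$ has a simple zero at $s_*$.

Our path runs from $0$ to a small circle around $s_*$, goes once around the circle, and returns the way it came. It avoids the poles of $\kappa$ and the zeros of $\kappa^2+Q^2$. For $y=\varrho v$, we find from \eqref{sys} that
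\begin{equation}\label{vy}
v'=\tfrac i2(1+2\kappa v+v^2),\qquad y'=i(\kappa+v)y.
\end{equation}
Hence $y$ is holomorphic near $s_*$ with $y_*=y(s_*)\neq0$, and $\varrho=y/v$ has a simple pole. Along the path, $\psi$ therefore changes by $-2\pi$ and $\log\varrho$ by $-2\pi i$. By \eqref{incr},
\[
h=4\pi i\,a_j\operatorname{Res}_{s_*}\bigl(\varrho^jS_j\dd\kappa\bigr).
\]

To compute the residue, we use $v$ as a local coordinate. Inserting \eqref{ell} into $m+\bar m=\kappa^2$ gives $\kappa(1+v^2)+\kappa^2v+q(v^2-1)=0$. Together with \eqref{vy}, this yields
\begin{align*}
\kappa&=q-q^2v+2q(q^2-1)v^2+5q^2(1-q^2)v^3+O(v^4),\\
\log(y/y_*)&=2qv+(1-3q^2)v^2+O(v^3).
\end{align*}
Since $2\cos\psi=v+1/v$, we obtain, up to terms of order $v^3$,
\begin{align*}
v^3\varrho S_1&=\tfrac12y(1+v^2)(1+2\kappa v+v^2)=\tfrac12y_*\bigl(1+4qv+(3+q^2)v^2\bigr),\\
v^3\varrho^2S_2&=y^2(1+\kappa v+v^2)=y_*^2\bigl(1+5qv+(3+5q^2)v^2\bigr),\\
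v^3\varrho^3S_3&=2y^3=2y_*^3\bigl(1+6qv+(3+9q^2)v^2\bigr).
\end{align*}
Multiply by $\dd\kappa/\dd v=-q^2+4q(q^2-1)v+15q^2(1-q^2)v^2+O(v^3)$ and take the coefficient of $v^2$. The three residues are $-2q^2y_*$, $-8q^2y_*^2$ and $-24q^2y_*^3$. None of them vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $I$ be a meromorphic first integral on $V_F^\C$.

\textbf{Step 1:} A normal form. Near $(0,C_0)$, the sequence $r\circ A^n$ decays geometrically. So $D=\lim_nC\circ A^n=C+O(r^j)$ is holomorphic and invariant under $A$. For fixed $D$, the map $A$ acts on $r$ as a contraction with multiplier $e^{-\omega(D)}$. The Koenigs function $R=\lim_ne^{n\omega(D)}\,r\circ A^n=r+O(r^2)$ linearizes it. In the coordinates $(\xi,D)$ with $\xi=\log R=\ell+O(r)$, we have
\[
A(\xi,D)=(\xi-\omega(D),D),\qquad B(\xi,D)=\bigl(\xi-2\pi i+O(R),\ D+h(D)R^j+O(R^{j+1})\bigr).
\]
The commutator $\Gamma=B^{-1}A^{-1}BA$ maps a part of $\Sigma_0$ into $\Sigma_0$, and $\Gamma(\xi,D)=(\xi+e_1,D+e_2)$ with
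\[
e_1(R,D)=O(R),\qquad e_2(R,D)=\bigl(e^{-j\omega(D)}-1\bigr)h(D)R^j+O(R^{j+1}).
\]
Consider the domain $\Omega=\{|R|<\varepsilon,\ |D-C_0|<\varepsilon\}\subseteq\Sigma_0$. For small $\varepsilon$, we have $\operatorname{Re}\omega>0$, $\omega'\ne0$ and $e_2\ne0$ on $\Omega$. The restriction of $I$ is invariant under $A$ and $\Gamma$.

\textbf{Step 2:} $I$ does not depend on $\xi$. Let $x=(\xi,D)\in\Omega$ be a point where $I$ is holomorphic, and put $R_n=e^{-n\omega(D)}R$. For large $n$, we have $A^{-n}\Gamma A^n(x)=x+(d_1,d_2)$ with
\[
d_2=e_2(R_n,D)\ne0,\qquad d_1=e_1(R_n,D)+n\bigl(\omega(D+d_2)-\omega(D)\bigr).
\]
Both displacements tend to zero as $n\to\infty$, and
\[
\frac{d_1}{d_2}=\frac{e_1}{e_2}(R_n,D)+n\bigl(\omega'(D)+o(1)\bigr).
\]
The function $e_1/e_2$ is meromorphic at $R=0$. So the first term on the right is either bounded or grows geometrically in $n$. In both cases $|d_1/d_2|\to\infty$. Dividing
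\[
0=I\bigl(x+(d_1,d_2)\bigr)-I(x)=\partial_\xi I(x)\,d_1+\partial_DI(x)\,d_2+O(|d_1|^2+|d_2|^2)
\]
by $d_1$, we find $\partial_\xi I(x)=0$.

\textbf{Conclusion.} We have $I=\phi(D)$ on $\Omega$ for a meromorphic function $\phi$. Invariance under $\Gamma$ gives $\phi(D+e_2(R,D))=\phi(D)$ for all small $R$. As $e_2(\cdot,D)$ is a non-constant holomorphic function, $\phi$ is constant. Thus $I$ is constant on a flow box, and by Remark~\ref{rem:conn} on all of $V_F^\C$. \qed

\section{Construction of chaotic solutions}\label{sec:chaos}

From now on all variables are real. By Remark~\ref{rem:sym}, it suffices to prove Theorem~\ref{thm2} for $F=1$ and all sufficiently small $\delta=|a|>0$. If this failed, it would fail along a sequence of parameters with
\[
\delta\to0\qquad\text{and}\qquad a/\delta\to\hat a\in\mathbb S^2.
\]
We fix such a sequence and prove the conclusion for all its members with small $\delta$. The symbol $o(1)$ refers to this limit. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\delta$.

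\subsection{Coordinates and a-priori bounds}

Let $\U=\{\kappa>0,\ -\frac14<C<0,\ r<5\}\subseteq V_1$. On $\U$, put $\rho=\sqrt{-C}$, $k=\sqrt{1-\rho^2}$ and $\zeta=P+\rho+iQ$. By \eqref{PQ} and \eqref{alg}, we have $|m|^2=\kappa^2-\rho^2$ and $|m-1|=k$, and therefore
\begin{equation}\label{bounds}
\rho\le\kappa\le2,\qquad0<P\le2\kappa,\qquad|\zeta|^2=2P(\kappa+\rho).
\end{equation}
We define angles $\alpha$, $\beta$, $\chi$ and a weight $w$ by
\[
\bar m-1=ke^{2i\alpha},\qquad\beta=-\psi-2\arg\zeta,\qquad\chi=\beta-\alpha,\qquad w=\frac{\rho}{\rho+|\sin\chi|}.
\]
In particular, $\eta=-k\sin2\alpha$ and
\begin{equation}\label{kappa}
\kappa^2=2(1+k)\cos^2\alpha+2(1-k)\sin^2\alpha.
\end{equation}

\begin{lemma}\label{lem:coord}
For small $\delta$, the map $(\rho,\alpha,\beta)\colon\U\to(0,\frac12)\times\R/\pi\Z\times\R/2\pi\Z$ is an analytic diffeomorphism, and $r=P(1+O(\delta))$. Moreover,
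\begin{equation}\label{Pform}
\kappa-\frac{\rho^2}P+i\frac{\rho Q}P=\bigl((1+k)\cos\alpha+i(1-k)\sin\alpha\bigr)e^{i\chi}\qquad\text{and}\qquad\kappa P+Q^2\lesssim w^2.
\end{equation}
\end{lemma}
\begin{proof}
The pair $(\rho,\alpha)$ determines $(\kappa,\eta)$ and conversely. For fixed $(\kappa,\eta)$,
\[
e^{i\beta}=e^{-i\psi}\,\frac{\bar\zeta}\zeta=\frac{(\kappa+\rho)e^{-i\psi}+\bar m}{\kappa+\rho+me^{-i\psi}}
\]
is a M\"obius automorphism of the circle in the variable $e^{-i\psi}$, since $|m|<\kappa+\rho$. As $0<P\le4$, the equation $r(1+G)=P$ has exactly one root $r\in(0,5)$. This root is simple and satisfies $r=P(1+O(\delta))$.

Next, $me^{-i\psi}\bar\zeta=(\kappa+\rho)(P-\rho+iQ)$. Using \eqref{alg} and \eqref{bounds}, we get
\[
me^{i\beta}=\frac{(P-\rho+iQ)(P+\rho-iQ)}{2P}=\kappa-\frac{\rho^2}P+i\frac{\rho Q}P.
\]
Since $me^{i\alpha}=e^{i\alpha}+ke^{-i\alpha}$, this is the identity in \eqref{Pform}. By \eqref{kappa} and the Cauchy--Schwarz inequality, the real part of its right-hand side is at most $\kappa\sqrt{(1+k\cos2\chi)/2}$. Hence
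\[
\rho^2/P\ge\tfrac14\kappa(1-k\cos2\chi)\ge\tfrac18\kappa(\rho^2+\sin^2\chi).
\]
This bounds $\kappa P$, and $Q^2\le2\kappa P$ by \eqref{alg}.
\end{proof}

\begin{lemma}\label{lem:ev}
Along solutions in $\U$,
\[
|C'|\lesssim\delta w^2,\qquad\alpha'=\frac\kappa2\bigl(1+O(\delta)\bigr),\qquad\chi'=\frac{\rho\kappa}{2(\kappa+\rho)}+O\Bigl(\frac{\delta w}\rho\Bigr).
\]
\end{lemma}
\begin{proof}
We have $|S|\lesssim\delta P\lesssim\delta\kappa$ and $|\eta|\le\kappa$. So the first claim follows from $C'=2\eta S$ and \eqref{Pform}. The formula for $m'$ gives $2\alpha'=\kappa-S\cos(2\alpha)/k$, which is the second claim.

For the third, write $\zeta'=iPe^{-i\psi}+iSe^{-i\psi}+\rho'$, where $\rho'=-\eta S/\rho$. Since $e^{-i\psi}\bar\zeta=(\kappa+\rho)e^{-i\psi}+\bar m$, the first summand contributes
\[
\frac{2P\operatorname{Re}(e^{-i\psi}\bar\zeta)}{|\zeta|^2}=\cos\psi+\frac{\kappa^2}{2(\kappa+\rho)}
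\]
to $2(\arg\zeta)'$. The contribution of the other two is at most
\[
\frac{2|S|}{|\zeta|}+\frac{2|\rho'||Q|}{|\zeta|^2}\lesssim\delta+\frac{\delta|Q|}\rho\lesssim\frac{\delta w}\rho,
\]
where we used $w\gtrsim\rho$. Thus $\beta'=\kappa-\kappa^2/(2(\kappa+\rho))+O(\delta w/\rho)$. Now subtract $\alpha'$.
\end{proof}

We regard $\alpha$ and $\chi$ as real variables. Two pairs $(\alpha,\chi)$ describe the same point of $\U$ if they differ by an element of the lattice generated by $(2\pi,0)$ and $(\pi,\pi)$. We work at the scale
\[
\mu=\delta^{1/5},\qquad\rho_*=\mu^2,\qquad C_*=-\rho_*^2,\qquad\text{so that}\qquad\delta=\mu\rho_*^2,
\]
and put $w_*(\chi)=\rho_*/(\rho_*+|\sin\chi|)$. As long as $\frac12\rho_*\le\rho\le2\rho_*$, Lemma~\ref{lem:ev} and $\kappa\ge\rho$ give
\begin{equation}\label{band}
\chi'=\frac{\rho\kappa}{2(\kappa+\rho)}\bigl(1+O(\mu w_*)\bigr)\asymp\rho_*,\qquad\Bigl|\frac{\dd C}{\dd\chi}\Bigr|\lesssim\frac{\delta w_*^2}{\rho_*}.
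\end{equation}
So we may use $\chi$ as the independent variable. Note that $\int_0^\pi w_*^2\dd\chi\lesssim\rho_*$ and $\delta=o(\rho_*^2)$. Consequently, a solution with $C=C_*+O(\delta)$ at $\chi=-\pi/2$ exists for $|\chi|\le2\pi$, and it satisfies $C=C_*+O(\delta)$ and \eqref{band} there. For such a solution we write
\[
C_\pm=C|_{\chi=\pm\pi/2},\qquad\alpha_0=\alpha|_{\chi=0},\qquad\alpha_1=\alpha|_{\chi=\pi}-\pi.
\]
The next two subsections estimate $C_+-C_-$ and $\alpha_1-\alpha_0$.

\subsection{The passage along an inverted catenoid}

For $\tau\in\R$, put $u=s+\tau$ and $E=\cosh^2s+u^2$. By direct differentiation, the inverted catenoids
\begin{equation}\label{cat}
z=\frac{4u}E,\qquad r=\frac{4\cosh s}E,\qquad\kappa=\frac2{\cosh s},\qquad e^{-i\psi}=\frac{1+i\sinh s}{\cosh s}\cdot\frac{\cosh s+iu}{\cosh s-iu}
\end{equation}
solve \eqref{sys} with $a=0$. Along them, define
\[
M(\tau)=2\int_\R\eta\sum_{j=1}^3\hat a_jr^jS_j\dd s.
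\]

\begin{lemma}\label{lem:mel}
For every $\hat a\ne0$, the function $M$ is odd and does not vanish identically.
\end{lemma}

The proof is given in Appendix~\ref{app:mel}. We fix $\tau_*>0$ with $M(\tau_*)\ne0$, and define $h=\frac13|M(\tau_*)|$ and $J=[-\alpha_*,\alpha_*]$, where $\alpha_*\in(0,\frac\pi2)$ and $\sin\alpha_*=\tanh\tau_*$.

\begin{lemma}\label{lem:kick}
Uniformly for solutions with $|C_--C_*|\le h\delta$ and $\alpha_0\in J$,
\[
C_+-C_-=\delta\bigl(M(\tau)+o(1)\bigr),\qquad\text{where }\tanh\tau=-\sin\alpha_0.
\]
\end{lemma}
\begin{proof}
By compactness, we may assume that $\alpha_0$ and $\tau$ converge, and we denote the limits by the same letters. At $\chi=0$, \eqref{kappa} and \eqref{Pform} give
\[
P=\frac{\kappa+(1+k)\cos\alpha}{\cos^2\alpha+2\sin^2\alpha/(1+k)},\qquad Q=\frac{1-k}\rho P\sin\alpha.
\]
Since $\rho\to0$, we get at this point
\[
\kappa\to2\cos\alpha_0,\qquad m\to2\cos\alpha_0\,e^{-i\alpha_0},\qquad r,P\to4\cos\alpha_0,\qquad Q\to0.
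\]
By \eqref{PQ}, $e^{-i\psi}\to e^{i\alpha_0}$. These limits are the data of \eqref{cat} at $s=-\tau$.

Choose the origin of time so that $\chi=0$ at $s=-\tau$. By continuous dependence, the solutions converge to \eqref{cat} locally uniformly in $s$. Hence $C'/\delta$ converges pointwise to the integrand of $M(\tau)$. By \eqref{band}, $|\chi|\asymp\rho_*|s+\tau|$. So the time intervals on which $|\chi|\le\pi/2$ exhaust $\R$, and on them
\[
|C'|/\delta\lesssim w_*^2\lesssim(1+|s+\tau|)^{-2}.
\]
The claim follows by dominated convergence.
\end{proof}

\subsection{The stay near the axis}

With $\kappa=\kappa(\alpha,\rho)$ as in \eqref{kappa}, define
\[
g(\alpha,\rho)=\frac\rho{\kappa+\rho},\qquad\Theta(\rho)=\int_0^\pi g(\alpha,\rho)\dd\alpha,\qquad T(C)=\frac{\pi^2}{\Theta(\sqrt{-C})}.
\]

\begin{lemma}\label{lem:twist}
Uniformly for solutions with $|C_--C_*|\le h\delta$, we have $\alpha_1-\alpha_0=T(C_+)+O(1)$. Moreover, $T(C_*+h\delta)-T(C_*-h\delta)\to\infty$.
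\end{lemma}
\begin{proof}
We first estimate $g$ for small $\rho$. Write $g=1/(1+t)$, where $t=\kappa/\rho\ge1$. Then
\[
t^2=X+Y,\qquad X=\frac{2\cos^2\alpha}{1-k},\qquad Y=\frac{2\sin^2\alpha}{1+k}.
\]
From $\rho\,\partial_\rho k=-(1-k)(1+k)/k$, we obtain
\[
\rho\,\partial_\rho g=\frac{(1+k)X-(1-k)Y}{2kt(1+t)^2}.
\]
Hence $|\rho\,\partial_\rho\log g|\lesssim1$. Furthermore, $\rho\,\partial_\rho g\ge-O(\rho^2)$ for all $\alpha$. Where $|\cos\alpha|\ge\frac12$, we have $t\asymp1/\rho$ and $X\asymp1/\rho^2$, so that $\rho\,\partial_\rho g\gtrsim\rho$. Together with $\rho/3\le g\le\min\{1,\rho/|\cos\alpha|\}$, this gives
\begin{equation}\label{Theta}
\rho\lesssim\Theta(\rho)\lesssim\rho\log(1/\rho),\qquad\Theta'(\rho)\gtrsim1.
\end{equation}
The interval $|C-C_*|\le h\delta$ corresponds to an interval in $\rho$ of length comparable to $\delta/\rho_*=\mu^3$. Therefore
\[
T(C_*+h\delta)-T(C_*-h\delta)\gtrsim\frac{\mu^3}{\rho_*^2\log^2(1/\rho_*)}\asymp\frac1{\mu\log^2(1/\mu)}\to\infty.
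\]

Now consider a solution, and let $\rho_+=\sqrt{-C_+}$. Integrating the second estimate in \eqref{band} from $\pi/2$ to $\chi\in[0,\pi]$ gives $|C-C_+|\lesssim\delta w_*(\chi)$. That is, $\rho/\rho_+=1+O(\mu w_*)$. By Lemma~\ref{lem:ev}, \eqref{band} and the bound on $\rho\,\partial_\rho\log g$,
\[
\frac{\dd\chi}{\dd\alpha}=g(\alpha,\rho)\bigl(1+O(\mu w_*)\bigr)=g(\alpha,\rho_+)\bigl(1+O(\mu w_*)\bigr).
\]
Since $\int_0^\pi w_*\dd\chi\lesssim\rho_*\log(1/\rho_*)$, it follows that
\[
\int_{\alpha_0}^{\alpha_1+\pi}g(\alpha,\rho_+)\dd\alpha=\pi+O\bigl(\mu\rho_*\log(1/\rho_*)\bigr)=\pi+o(\rho_*).
\]
The integrand is positive and $\pi$-periodic, so the left-hand side equals $\Theta(\rho_+)\bigl((\alpha_1-\alpha_0)/\pi+O(1)\bigr)$. Divide by $\Theta(\rho_+)\gtrsim\rho_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The set $\{\chi\equiv\pi/2\bmod\pi\}\subseteq\U$ is an annulus. We represent its points with $\chi=-\pi/2$ and use the coordinates $(\alpha\bmod2\pi,\,C)$. Let $\Sigma$ be the compact part where $|C-C_*|\le2h\delta$. By \eqref{band}, the first return map $\Pi$ to the annulus is defined, analytic and injective near $\Sigma$. The function $\sigma=\alpha_1-\alpha_0$ is well defined and analytic near $\Sigma$.

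\textbf{Step 1:} Stretching along paths. Call a solution \emph{admissible} if $\alpha_0\in J$ and $|C_--C_*|\le h\delta$. A \emph{crossing} is a continuous path of admissible solutions along which $\alpha_0$ moves from one end of $J$ to the other. Crossings exist. Indeed, for $C_-=C_*$, the value $\alpha_0$ is a continuous function of the initial angle which commutes with translation by $2\pi$.

Take any crossing. By Lemma~\ref{lem:kick} and the oddness of $M$, the values of $C_+-C_*$ at its two ends have opposite signs and absolute value at least $(2h-o(1))\delta$. So there is a subpath along which $C_+$ runs through $[C_*-h\delta,C_*+h\delta]$ from one end to the other, without leaving this interval. At the ends of the subpath, $\alpha_1=T(C_*\pm h\delta)+O(1)$ by Lemma~\ref{lem:twist}.

The difference of these two values of $T$ tends to infinity. Hence, for small $\delta$, there is a set $\A$ of $N$ integers, independent of the crossing, with the following property. For each $n\in\A$, there is a further subpath along which $\alpha_1-2\pi n$ runs through $J$ from one end to the other, without leaving $J$. The lattice translation
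\[
(\alpha,\chi)\mapsto(\alpha-\pi-2\pi n,\ \chi-\pi)
\]
turns $(\alpha_1-2\pi n,C_+)$ into $(\alpha_0,C_-)$. It therefore maps this last subpath to a crossing.

\textbf{Step 2:} Symbolic dynamics. Let $\mathcal R\subseteq\Sigma$ be the compact set of initial points of admissible solutions. For $n\in\A$, put
\[
\mathcal R_n=\{x\in\mathcal R:\ \Pi x\in\mathcal R,\ |\sigma(x)-2\pi n|\le2\alpha_*\}.
\]
These sets are compact, and they are disjoint because $2\alpha_*<\pi$. By Step 1 and induction, for every finite word $(n_0,\dots,n_l)$ in $\A$ there is a point $x$ with $\Pi^ix\in\mathcal R_{n_i}$ for $0\le i\le l$. Let $\Lambda$ be the set of points whose full $\Pi$-orbit lies in $\bigcup_{n\in\A}\mathcal R_n$. It is compact and invariant. The itinerary map $\Lambda\to\A^\Z$ is continuous and intertwines $\Pi$ with the shift. By compactness, it is onto. This proves the first assertion.

\textbf{Step 3:} Real-analytic integrals. We use two standard facts \cite{Loj,BM}. A compact semianalytic set has a finite triangulation. The frontier $\overline Z\setminus Z$ of a non-empty semianalytic set $Z$ is semianalytic of smaller dimension.

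Suppose that $I$ is a non-constant real-analytic first integral on $V_1$. By Remark~\ref{rem:conn}, it is not constant on any open subset of $\Sigma$. Choose $x\in\Lambda$ whose forward itinerary contains every finite word, and let
\[
Z=\{y\in\Sigma:I(y)=I(x)\}.
\]
This is a compact semianalytic set of dimension at most one, hence a finite graph. The sets
\[
U_n=\{y\in\operatorname{int}\Sigma:|\sigma(y)-2\pi n|<\pi\}\supseteq\mathcal R_n,\qquad n\in\A,
\]
are open, semianalytic and disjoint. The union $\mathcal E$ of the frontiers of the sets $Z\cap U_n$ is finite.

For a word $\mathbf n=(n_0,\dots,n_{l-1})$, let $Z_{\mathbf n}$ be the set of $y\in Z$ with $\Pi^iy\in U_{n_i}$ for all $i<l$. These $N^l$ sets are disjoint and open in $Z$. They are non-empty because the orbit of $x$ lies in $Z$. If $y$ is a boundary point of $Z_{\mathbf n}$ in $Z$ and $i$ is minimal with $\Pi^iy\notin U_{n_i}$, then $\Pi^iy\in\mathcal E$. So all these boundary points lie in
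\[
\mathcal E_l=\{y\in Z:\Pi^iy\in\mathcal E\text{ for some }0\le i<l\}.
\]
As $\Pi$ is injective, $\#\mathcal E_l\le l\,\#\mathcal E$. Each $Z_{\mathbf n}$ thus contains a point of $\mathcal E_l$ or a whole component of $Z\setminus\mathcal E_l$. In a finite graph, there are only $O(l)$ such points and components as $l\to\infty$. This contradicts $N\ge2$. \qed

\appendix

\section{Proof of Lemma \ref{lem:mel}}\label{app:mel}

For the surfaces \eqref{cat}, the formulae of Appendix~\ref{app:geom} give
\[
H=\tfrac12(1-u\tanh s),\qquad K=H^2-\frac{\kappa^2}{4r^2}=H^2-\frac{E^2}{16\cosh^4s},
\]
and $\sum_j\hat a_jr^jS_j=2r^3(\hat a_1K+\hat a_2H+\hat a_3)$. Therefore
\[
M(\tau)=-512\,\bigl\langle\hat a_1K+\hat a_2H+\hat a_3\bigr\rangle,\qquad\text{where}\quad\langle\phi\rangle=\int_\R\frac{\sinh s\cosh s}{E^3}\,\phi\dd s.
\]
The substitution $(s,\tau)\mapsto(-s,-\tau)$ shows that $M$ is odd. It remains to show that $\langle K\rangle$, $\langle H\rangle$ and $\langle1\rangle$ are linearly independent functions of $\tau$. We determine their decay as $\tau\to\infty$.

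Let $l\in\{0,1,2\}$ and $\Phi_l(y,x)=x^l/(y+x^2)^3$. We pair $s>0$ with $-s$ and substitute $y=\cosh^2s/\tau^2$. This yields
\[
\bigl\langle(u\tanh s)^l\bigr\rangle=\frac{\tau^{l-4}}2\int_{\tau^{-2}}^\infty\tanh^ls\,\Bigl[\Phi_l\Bigl(y,1+\frac s\tau\Bigr)-(-1)^l\Phi_l\Bigl(y,1-\frac s\tau\Bigr)\Bigr]\dd y.
\]
Since $s/\tau\le\sqrt y$, we have $y+x^2\asymp1+y$ whenever $|x-1|\le s/\tau$. In this range, $\Phi_1$, $\partial_x\Phi_0$ and $\partial_x\Phi_2$ are $O((1+y)^{-5/2})$. Moreover, $s/\log\tau\to1$ for each fixed $y$, and $s/\log\tau\lesssim1+\log^+y$.

We apply dominated convergence, for $l=0,2$ after using the mean value theorem. Since $\int_0^\infty\Phi_l\dd y=\frac12x^{l-4}$, we obtain
\[
\langle1\rangle\sim-\frac{2\log\tau}{\tau^5},\qquad\langle u\tanh s\rangle\sim\frac1{2\tau^3},\qquad\langle u^2\tanh^2s\rangle\sim-\frac{\log\tau}{\tau^3}.
\]
Write $E_\pm=\cosh^2s+(\tau\pm s)^2\gtrsim\tau^2$. The same pairing gives
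\[
\Bigl\langle\frac{E^2}{\cosh^4s}\Bigr\rangle=-\int_0^\infty\frac{\sinh s}{\cosh^3s}\,\frac{4\tau s}{E_+E_-}\dd s=O(\tau^{-3}).
\]
Altogether,
\[
\langle K\rangle\sim-\frac{\log\tau}{4\tau^3},\qquad\langle H\rangle\sim-\frac1{4\tau^3},\qquad\langle1\rangle\sim-\frac{2\log\tau}{\tau^5}.
\]
These three rates are different, so the functions are linearly independent. \qed

\section{The shape equation for surfaces of revolution}\label{app:geom}

The surface $(z(s),r(s)\cos\theta,r(s)\sin\theta)$ has the metric $r^2(\dd s^2+\dd\theta^2)$. With respect to the normal $\nu=(\sin\psi,-\cos\psi\cos\theta,-\cos\psi\sin\theta)$, its principal curvatures are $k_1=-\psi'/r$ and $k_2=\cos\psi/r$. The hyperbolic curvature of the profile is $\kappa=r(k_1-k_2)=-\psi'-\cos\psi$. Hence
\[
rH=\tfrac12\kappa+\cos\psi,\qquad r^2K=\cos\psi\,(\kappa+\cos\psi),\qquad r^2(H^2-K)=\tfrac14\kappa^2.
\]
In particular, $2r^3(a_1K+a_2H+a_3)=S$. Differentiating the first identity twice gives
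\[
2rH'=\kappa'+\kappa\sin\psi,\qquad2rH''=\kappa''-\kappa-\kappa^2\cos\psi.
\]
Since $\Delta H=H''/r^2$, we arrive at
\[
2r^3\bigl(\Delta H+2H(H^2-K)\bigr)=\kappa''+\tfrac12\kappa^3-\kappa.
\]
Thus \eqref{shape} is equivalent to \eqref{sys}. For $\lambda=p=0$, this hyperbolic form of the equation appears in \cite{Tu}.

\end{document}
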